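# Deciding Existence and Completeness of Fair Simulation for Nondeterministic and Probabilistic Büchi Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fair simulation is a sound but incomplete method for proving language inclusion. An automaton is *guidable* if the method is complete whenever that automaton is the specification. Guidable Büchi word automata can be recognized in polynomial time, by a game with two tokens. We show that nothing of this kind is possible for Büchi *tree* automata: their guidability is EXPTIME-hard. It is EXPTIME-complete when a Büchi automaton for the complement is also given, although inclusion itself is then decidable in polynomial time. The smallest automaton that exposes incompleteness can be exponentially large. For *probabilistic* Büchi word automata we show that existence of a fair simulation is decidable in polynomial time, which answers a question of Urabe and Hasuo.

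## 1. Introduction

Language inclusion between Büchi tree automata is EXPTIME-complete. *Fair simulation* [HKR02] replaces it by a game in which the specification follows the system one transition at a time. The tree version of this game [vB08, UH17] is solvable in polynomial time. Urabe and Hasuo [UH17] also introduced a fair simulation for probabilistic Büchi word automata, in the form of a matrix with approximation sequences, and proved both notions sound.

Two questions arise for such a proof method. The first is whether one can decide if a proof *exists*. For probabilistic automata this was left open in [UH17, Section 7.1], even for finite state spaces. The second is whether the method is *complete* for a given specification, so that a failed search for a simulation refutes inclusion. Such specifications are called *guidable* [CL08].

For word automata the second question has a satisfying answer. Guidability coincides with history-determinism [HP06, BHLP24]. It is characterized by a game with two tokens, and so is decidable in polynomial time for Büchi automata [BK18] and for parity automata with a fixed number of priorities [LP25]. One may hope that a bounded number of tokens suffices on trees too, at least for the Büchi condition. Our main result refutes this.

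### 1.1. Contributions

1. **Guidability of nondeterministic Büchi tree automata is EXPTIME-hard** (Theorem 3.2). By the time hierarchy theorem it therefore has no polynomial-time test of any kind. The problem is EXPTIME-complete when a complement automaton is supplied.
2. There are non-guidable Büchi tree automata with $3n+1$ states that simulate *every* included trim automaton with fewer than $2^{n-1}$ states (Theorem 3.3).
3. **Existence of a fair simulation between finite probabilistic Büchi word automata is decidable in polynomial time** (Theorem 4.2). In this setting no finite automaton with a nonzero language is guidable (Proposition 4.3).

We do not determine the exact complexity of guidability when no complement is supplied. It lies between EXPTIME and 2EXPTIME.

### 1.2. Theoretical Backgrounds

Guidable automata were introduced by Colcombet and Löding [CL08] for the Mostowski index problem, and were studied further in [Löd09, NS21]. Guidability is known to be decidable [Löd09]. Our upper bounds use the construction of [CL08]; we include a proof to make the size estimates explicit. We know of no published super-polynomial lower bound for Büchi tree automata.

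The lower bound starts from the standard hardness of intersecting deterministic tree automata (see [Sei94]). The new ingredient is an automaton that searches its input for a leaf, and that loses some of its directions of movement when the input contains an error. A single such loss is harmless, but densely recurring losses can hide all the leaves from the search. In this way Büchi acceptance on trees makes guidability depend on many safety conditions holding at once.

Searching for simulation matrices by linear programming goes back to [UH14]. What we add is the elimination of the infinite approximation sequences.

### 1.3. Organization of the Paper

Section 2 fixes notation. Sections 3 and 4 state the results for tree automata and probabilistic automata, respectively. Their proofs are in Sections 5 and 6. Section 7 concludes.

## 2. Preliminaries: Tree Automata and Games

Let $\Sigma$ be a finite ranked alphabet, with arities written in unary. A $\Sigma$-tree may be finite or infinite. The children of a node $u$ with a $k$-ary label are $u0,\dots,u(k-1)$, and $t_u$ is the subtree of $t$ at $u$. Every node counts as a descendant of itself.

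**Definition 2.1** (NBTA). A *nondeterministic Büchi tree automaton* is a tuple $\mathcal X=(X,\Sigma,\delta,I,\mathsf{Acc})$, where $X$ is finite, $I,\mathsf{Acc}\subseteq X$, and each $\delta(x)$ is a set of transitions $(\sigma,x_0,\dots,x_{|\sigma|-1})$. A run is *accepting* if each of its infinite branches visits $\mathsf{Acc}$ infinitely often. We write $L(x)$ for the set of trees accepted from $x$, and $L(\mathcal X)=\bigcup_{x\in I}L(x)$.

The automaton is *trim* if $L(x)\neq\emptyset$ for all $x$. It is a *safety automaton* if $\mathsf{Acc}=X$. *Parity* tree automata are defined likewise: a branch is accepting if the greatest priority it sees infinitely often is even.

**Definition 2.2** (fair simulation). In the game $G(\mathcal X,\mathcal Y)$, Odd chooses $x\in I_{\mathcal X}$ and then Even chooses $y\in I_{\mathcal Y}$. From a position $(x,y)$:

1. Odd chooses $(\sigma,x_0,\dots,x_{k-1})\in\delta_{\mathcal X}(x)$;
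2. Even chooses $(\sigma,y_0,\dots,y_{k-1})\in\delta_{\mathcal Y}(y)$;
3. Odd chooses $d<k$, and the play continues from $(x_d,y_d)$.

A player who cannot move loses. Odd wins an infinite play if its $\mathcal X$-branch is accepting and its $\mathcal Y$-branch is not; otherwise Even wins it. We write $\mathcal X\preceq\mathcal Y$ if Even has a winning strategy.

For NBTAs, $\mathcal X\preceq\mathcal Y$ holds exactly when there is a fair simulation in the sense of [UH17, Section 3.2]. Applying Even's strategy along all branches of a run shows that $\mathcal X\preceq\mathcal Y$ implies $L(\mathcal X)\subseteq L(\mathcal Y)$. Composing strategies shows that $\preceq$ is transitive.

We use the following standard results.

- Parity games are positionally determined [EJ91]. A game of size $N$ with $k$ priorities is solvable in time $N^{O(k)}$ [Jur00].
- A player with a Rabin objective has one positional strategy that wins from all of his winning positions [Kla94]. A disjunction of two parity conditions is a Rabin condition.
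- A nondeterministic parity word automaton with $N$ states has an equivalent deterministic one with $2^{\mathrm{poly}(N)}$ states and $\mathrm{poly}(N)$ priorities [Pit07].
- A parity tree automaton of exponential size for the complement of an NBTA can be built in exponential time [MS95].

## 3. Completeness of Fair Simulation for Nondeterministic Büchi Tree Automata

### 3.1. Guidable Automata

**Definition 3.1** (guidability). An NBTA $\mathcal Y$ is *guidable* if $\mathcal X\preceq\mathcal Y$ for every trim NBTA $\mathcal X$ with $L(\mathcal X)\subseteq L(\mathcal Y)$. A trim $\mathcal X$ with $L(\mathcal X)\subseteq L(\mathcal Y)$ and $\mathcal X\not\preceq\mathcal Y$ is a *counterexample* for $\mathcal Y$.

Trimness only excludes useless transitions, with which Odd could win for irrelevant reasons. Letting $\mathcal X$ range over parity automata, as in [CL08], gives the same notion (Lemma 5.7).

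**Theorem 3.2** (complexity of guidability).

1. Guidability of NBTAs is EXPTIME-hard and belongs to 2EXPTIME.
2. If an NBTA for the complement language is part of the input, guidability is EXPTIME-complete.

In case (2), inclusion in $L(\mathcal Y)$ is an emptiness test for a product of two NBTAs, and takes polynomial time. On these inputs, deciding whether simulation is complete is thus provably harder than deciding inclusion.

**Theorem 3.3** (size of counterexamples). For every $n\ge1$ there is a non-guidable NBTA with $3n+1$ states, over an alphabet of $n+2$ letters, all of whose counterexamples have at least $2^{n-1}$ states.

### 3.2. Searching Automata

Both lower bounds come from one construction.

**Definition 3.4** (checker). Let $C$ be a finite set. A *checker* is a triple $D=(S,s^0,\gamma)$, where $S$ is finite, $s^0\in S$, and $\gamma\colon S\times C\rightharpoonup S\times S$ is a partial function. It *accepts* a labeling $\{0,1\}^*\to C$ if its top-down run from $s^0$ never gets stuck. A *solution* of a family of checkers is a labeling that all of them accept.

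Fix checkers $D_j=(S_j,s_j^0,\gamma_j)$ for $j\in\mathbb Z/n\mathbb Z$. Let $\Sigma$ consist of the letters of $C$, each of arity 3, and one letter $e$ of arity 0. A node labeled $e$ is an *exit*. Directions 0 and 1 continue the runs of the checkers, while direction 2 restarts them. Formally,

$$\mathrm{next}_j(s,c,2)=s_j^0,\qquad \bigl(\mathrm{next}_j(s,c,0),\,\mathrm{next}_j(s,c,1)\bigr)=\gamma_j(s,c).$$

A direction is *open* if the corresponding value is defined. Direction 2 is always open.

**Definition 3.5** (the automaton $\mathcal Y_D$). The states are $z$, the *waiting states* $w_j$, and the *search states* $\langle j,s\rangle$ for $s\in S_j$. The initial state is $w_0$. The accepting states are $z$ and the $w_j$. Every state except $z$ has the transition $(e)$. For each $c\in C$ there are also the following transitions.

| State | Transition | Name |
|---|---|---|
| $z$ | $(c,z,z,z)$ | |
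| $w_j$ | $(c,w_j,w_j,\langle j,s_j^0\rangle)$ | |
| $\langle j,s\rangle$ | $(c,z,w_{j+1},w_{j+1})$ | *finish* |
| $\langle j,s\rangle$ | $\langle j,\mathrm{next}_j(s,c,d)\rangle$ at child $d$, and $w_{j+1}$ at the other two, for each open $d$ | *move* |

The state $z$ accepts exactly the trees without exits. A search therefore ends either at an exit or at a node whose 0-th subtree has no exit.

**Example 3.6.** Let $C=\{c\}$ and take a single one-state checker that never gets stuck. Then $\mathcal Y_D$ accepts every tree: a search walks to a nearest exit, or finishes if there is none. Yet it does not simulate the one-state safety automaton for all trees. Odd keeps playing $c$ and follows the search. If Even ever finishes, he enters direction 0 and plays $e$.

This strategy of Odd is a counterexample only if all the trees he offers are accepted. The next result says that he can arrange this exactly when he can satisfy all the checkers together.

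**Theorem 3.7** (the reduction).

1. If the checkers have a solution, then $\mathcal Y_D$ is not guidable.
2. If $\mathcal Y_D$ has a counterexample with $N$ states, then the checkers have a solution with at most $N\cdot\max_j|S_j|$ distinct subtrees.
3. An NBTA for the complement of $L(\mathcal Y_D)$ can be built in polynomial time.

The proofs of the three theorems are given in Section 5.

## 4. Fair Simulation for Finite-State Probabilistic Büchi Word Automata

A *PBWA* $\mathcal X=(X,\mathsf A,M,\iota,\mathsf{Acc})$ has nonnegative matrices $M(a)\in[0,1]^{X\times X}$ for $a\in\mathsf A$, and a nonnegative initial row vector $\iota$. Both $\sum_aM(a)$ and $\iota$ are substochastic. Its language $L(\mathcal X)$ gives a measurable set of infinite words the probability of generating one of them along an infinite run that visits $\mathsf{Acc}$ infinitely often. Here all state spaces and alphabets are finite, and inputs to algorithms are rational.

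Fix PBWAs $\mathcal X$ and $\mathcal Y$. Put $X_1=X\setminus\mathsf{Acc}_{\mathcal X}$ and $X_2=\mathsf{Acc}_{\mathcal X}$, and define $Y_1,Y_2$ likewise. Let $M_{\mathcal X,i}(a)$ consist of the $X_i$-rows of $M_{\mathcal X}(a)$, and similarly for $\mathcal Y$. For a $Y\times X$ matrix $B$, let $B_{ji}$ be its $Y_j\times X_i$ block. Matrices are ordered entrywise.

We call $B$ *invariant* if
$$B_{11}M_{\mathcal X,1}(a)\le M_{\mathcal Y,1}(a)B\qquad\text{for all }a.$$
For a $Y_1\times X_2$ matrix $V$ we write $B\rhd V$ if
$$VM_{\mathcal X,2}(a)\le M_{\mathcal Y,1}(a)B\qquad\text{for all }a.$$
A *chain* is a finite or infinite sequence $B^0,B^1,\dots$ of nonnegative invariant matrices with $B^0_{12}=0$ and $B^i\rhd B^{i+1}_{12}$. In this notation the definition of [UH17, Section 4.2] reads as follows.

**Definition 4.1** (fair simulation for PBWAs). A nonnegative $Y\times X$ matrix $A$ is a *forward simulation* if its row sums are at most 1 and
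$$\iota_{\mathcal X}\le\iota_{\mathcal Y}A,\qquad AM_{\mathcal X}(a)\le M_{\mathcal Y}(a)A\quad\text{for all }a.\tag{4.1}$$
It is a *fair simulation* if, moreover, there is an increasing chain of matrices $B^i\le A$, all with the same $Y_2$-rows as $A$, that either ends in $A$ or is infinite with $\sup_iB^i_{12}=A_{12}$.

In the infinite case [UH17] also requires the $\omega$-th term $A$ to be invariant. This follows from (4.1), which gives both that $A$ is invariant and that $A\rhd A_{12}$.

**Theorem 4.2** (existence). It is decidable in polynomial time whether there is a fair simulation from $\mathcal X$ to $\mathcal Y$. If there is one, a rational one can be computed in polynomial time.

The question of completeness has a simple negative answer in this setting.

**Proposition 4.3.** Let $L(\mathcal Y)\neq0$. There is a finite PBWA $\mathcal X$, with positive acceptance probability from every state, such that $L(\mathcal X)=L(\mathcal Y)$ and there is no forward simulation from $\mathcal X$ to $\mathcal Y$.

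The proofs are given in Section 6.

## 5. Proofs for Tree Automata

### 5.1. The Language of a Searching Automaton

Let $t$ be a $\Sigma$-tree, $u$ a node, and $s\in S_j$. The *region* $\mathrm{Reg}(u,j,s)$ is the least set of nodes, each decorated with a state of $D_j$, such that:

- $u$ belongs to it, with decoration $s$;
- if $v$ belongs to it with decoration $s'$, $t(v)=c\in C$, and $d$ is open for $(s',c)$, then $vd$ belongs to it with decoration $\mathrm{next}_j(s',c,d)$.

A node of the region is *blocked* if its label is in $C$ and directions 0 and 1 are not open there. A node $v$ is a *goal* if it is an exit or $t_{v0}$ has no exit. The tree $t$ is *good* if $\mathrm{Reg}(u,j,s_j^0)$ contains a goal for all $u$ and $j$.

Subtrees of good trees are good. Moreover, in a good tree every region $\mathrm{Reg}(u,j,s)$ contains a goal, because either $u$ is an exit or the region includes $\mathrm{Reg}(u2,j,s_j^0)$.

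**Lemma 5.1.** $L(\mathcal Y_D)$ is the set of good trees.

*Proof.* Let $t$ be good. We build a run top-down; only search states have a choice. At a goal, a search state uses $(e)$ or finishes. Elsewhere it moves along a shortest path to a goal of its region. The distance to a goal decreases with each move, so every block of consecutive search states on a branch is finite. The run is therefore accepting.

Conversely, suppose that $\mathrm{Reg}(u,j,s_j^0)$ has no goal and that $t$ has an accepting run. All nodes $u2^k$ lie in this region. Their subtrees contain exits, so none of them carries $z$. Along the branch $u2^\omega$, the state $w_i$ is followed by $\langle i,s_i^0\rangle$, and a state $\langle i,s\rangle$ is followed by $\langle i,s_i^0\rangle$ or $w_{i+1}$.

Since this branch is accepting, waiting states occur on it infinitely often, and their indices run through $\mathbb Z/n\mathbb Z$. Hence some $u2^k$ carries $\langle j,s_j^0\rangle$. The search starting there stays inside $\mathrm{Reg}(u,j,s_j^0)$. It never meets a goal, so it moves forever. This gives a non-accepting branch, a contradiction. ∎

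**Lemma 5.2.** A region $T$ contains no goal if and only if the following hold.

1. No node of $T$ is an exit.
2. Every node of $T$ has a blocked descendant in $T$.
3. For every blocked $v\in T$, the tree $t_{v0}$ has an exit.

*Proof.* Suppose $T$ has no goal. Then (1) and (3) are immediate. Every $v\in T$ has an exit below it, and this exit is outside $T$. The path from $v$ to it leaves $T$ at a blocked node, which gives (2).

Conversely, assume (1)–(3) and let $v\in T$. If $v$ is blocked, it is not a goal by (3). Otherwise $v0\in T$, so $t_{v0}$ has an exit by (2) and (3). ∎

*Proof (Theorem 3.7(3)).* The complement automaton guesses $u$ and $j$ and verifies the conditions of Lemma 5.2. It has the following states.

- An accepting state $\top$ accepts every tree.
- A non-accepting state $f$ guesses a path to an exit, sending $\top$ to the other children.
- A non-accepting state $g$ sends to one child either $g$ or some $[j,s_j^0,1]$, and $\top$ to the others.
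- A state $[j,s,b]$, for $s\in S_j$ and $b\in\{0,1\}$, is accepting iff $b=1$. It has no transition on $e$. If $\gamma_j(s,c)$ is undefined, it has the transition $(c,f,\top,[j,s_j^0,1])$. Otherwise it sends $[j,\mathrm{next}_j(s,c,d),b_d]$ to each child $d$, where exactly one $b_d$ is 0.

The initial states are $g$ and the $[j,s_j^0,1]$. Conditions (1) and (3) are checked directly. In an accepting run, following the flags 0 from any node of the region must end at a blocked node, which gives (2). Conversely, if (2) holds, directing the flag 0 towards a nearest blocked node gives an accepting run. ∎

### 5.2. From a Solution to a Counterexample

*Proof (Theorem 3.7(1)).* Let $P$ be the set of tuples in $\prod_jS_j$ from which the checkers accept a common labeling. It contains the initial tuple $p^0$. For each $p\in P$ choose a letter $c_p$ on which all checkers are defined and whose successor tuples $p_0,p_1$ lie in $P$. Let $\mathcal X$ be the safety automaton with states $P$, initial state $p^0$, and
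$$\delta(p)=\{(e),\ (c_p,p_0,p_1,p^0)\}.$$
It is trim.

Let $t\in L(\mathcal X)$ and let $u$ be a node that is not an exit. The run carries $p^0$ at $u2$. Hence $\mathrm{Reg}(u2,j,s_j^0)$ has no blocked node and is the whole subtree at $u2$. That subtree contains a goal: an exit if it has one, and its root otherwise. So $t$ is good, and $L(\mathcal X)\subseteq L(\mathcal Y_D)$.

Odd wins $G(\mathcal X,\mathcal Y_D)$ as follows. He plays ternary transitions and first chooses direction 2, which puts Even in a search state. Whenever she moves, he follows the search state. If she finishes, he chooses direction 0 and then plays $(e)$, which $z$ cannot answer. If she never finishes, her branch is not accepting, while his is. ∎

### 5.3. From a Counterexample to a Solution

Let $\mathcal X$ be a counterexample for $\mathcal Y_D$. We may assume that all its states are reachable. By trimness, every tree in $L(x)$ is then a subtree of a tree in $L(\mathcal X)$. So $L(x)$ consists of good trees, for every state $x$.

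Call $x$ *exit-free* if no tree in $L(x)$ has an exit. By trimness, an exit-free state has only ternary transitions, and all their successors are exit-free. Hence Even wins from $(x,z)$ when $x$ is exit-free.

We isolate one search as a Büchi game $H_j$ with positions $(x,s)\in X\times S_j$. Odd chooses a transition of $x$. Even wins at once if it is $(e)$, or if it is $(c,x_0,x_1,x_2)$ with $x_0$ exit-free. Otherwise she chooses an open direction $d$, and the play continues from $(x_d,\mathrm{next}_j(s,c,d))$. Odd wins an infinite play iff it visits $\mathsf{Acc}_{\mathcal X}$ infinitely often.

**Lemma 5.3.** For some $j$ and $x$, Odd wins $H_j$ from $(x,s_j^0)$.

*Proof.* Otherwise, by determinacy, Even wins from all these positions. We derive a winning strategy for her in $G(\mathcal X,\mathcal Y_D)$.

Whenever she enters a search from a waiting state $w_j$, she starts a winning play of $H_j$. She answers $(e)$ by $(e)$, finishes if $x_0$ is exit-free, and otherwise moves as her strategy in $H_j$ prescribes. If Odd follows the search state, the play of $H_j$ continues. If he does not, or if she has finished, the play reaches a waiting state or a position $(x_0,z)$ with $x_0$ exit-free.

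Even is never stuck. An infinite play either visits accepting states of $\mathcal Y_D$ infinitely often, or ends in an infinite play of some $H_j$ that she wins. In the latter case the $\mathcal X$-branch is not accepting. Thus $\mathcal X\preceq\mathcal Y_D$, a contradiction. ∎

**Definition 5.4** (frame). An *$i$-frame* is a nonempty prefix-closed set $T\subseteq\{0,1,2\}^*$, with states $x_v$ of $\mathcal X$ for the nodes of $T$ and their children, and transitions $(c_v,x_{v0},x_{v1},x_{v2})\in\delta(x_v)$ for $v\in T$, such that:

- $T$ is the region $\mathrm{Reg}(\varepsilon,i,s_i^0)$ determined by the letters $c_v$;
- no $x_{v0}$ with $v\in T$ is exit-free;
- every infinite branch of $T$ visits $\mathsf{Acc}_{\mathcal X}$ infinitely often.

Call a node $u$ of a frame *$i$-clean* if all its descendants are in the frame and $\mathrm{Reg}(u,i,s_i^0)$ has no blocked node. If $u$ is $i$-clean, so is each of its descendants that ends in 2, because direction 2 restarts the checker.

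**Lemma 5.5.** Every $i$-frame has an $i$-clean node that ends in 2.

*Proof.* We complete the frame $T$ to a tree. At each child $vd\notin T$ of a node $v\in T$, attach a tree from $L(x_{vd})$ together with an accepting run. For $d=0$, choose a tree with an exit. This is possible because $\mathcal X$ is trim and $x_{v0}$ is not exit-free.

The resulting run is accepting, so the resulting tree is good. Hence its region $T$ contains a goal. Conditions (1) and (3) of Lemma 5.2 hold by construction, so (2) fails. Let $v\in T$ have no blocked descendant in $T$. Then $v2$ is $i$-clean. ∎

*Proof (Theorem 3.7(2)).* Take $j$ and $x$ from Lemma 5.3, and a positional winning strategy for Odd in $H_j$. Unfolding it against all choices of Even gives a $j$-frame $T$. By Lemma 5.5 there is a node $u$ all of whose descendants lie in $T$.

We now treat the indices $i=0,\dots,n-1$ in turn. The region $\mathrm{Reg}(u,i,s_i^0)$, with the states and transitions inherited from $T$, is an $i$-frame rooted at $u$. By Lemma 5.5, $u$ has an $i$-clean descendant that ends in 2. Replace $u$ by that descendant. It remains clean for the indices already treated.

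At the end, $u$ is $i$-clean for every $i$. Hence $v\mapsto c_{uv}$, for $v\in\{0,1\}^*$, is a solution. Since Odd's strategy is positional, the labeling below a node is determined by the position of $H_j$ at that node. The solution therefore has at most $|X|\cdot|S_j|$ distinct subtrees. ∎

### 5.4. The Lower Bounds

**Lemma 5.6.** It is EXPTIME-hard to decide whether a family of checkers has a solution.

*Proof.* By [CKS81], some EXPTIME-hard language is decided by an alternating polynomial-space Turing machine all of whose computations halt. We may assume that there are two, possibly equal, moves for each non-halting state and tape symbol. Replace the accepting states by states that loop without changing the configuration. An input is then accepted iff there is an infinite computation tree that avoids rejecting states.

For a given input, let $C$ consist of the tuples $(q,h,a,\mu_0,\mu_1)$, where $q$ is a non-rejecting state, $h$ a cell, $a$ a tape symbol, and $\mu_0,\mu_1$ moves that keep the head within the space bound. If $q$ is universal, $\mu_0$ and $\mu_1$ are its two moves on $a$. If $q$ is existential, $\mu_0=\mu_1$ is one of them.

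One checker stores the state and the head position. It requires them to agree with the letter, and updates them by $\mu_d$ in direction $d$. For each cell, a further checker stores the content of that cell. If $h$ is its cell, it requires agreement with $a$ and updates by $\mu_d$; otherwise it copies its state to both children. The checkers start in the initial configuration. Their solutions are exactly the computation trees described above. ∎

By Theorem 3.7, $\mathcal Y_D$ is guidable iff the checkers have no solution. Both $\mathcal Y_D$ and its complement can be built in polynomial time, and EXPTIME is closed under complement. This proves the two hardness claims of Theorem 3.2.

*Proof (Theorem 3.3).* Let $C=\{0,\dots,n\}$. For $0\le j<n$, checker $D_j$ stores one bit, initially 0, and sends the same value to both children. On the letter $c$:

- if $j<c$, it requires its bit to be 1 and resets it to 0;
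- if $j=c$, it requires its bit to be 0 and sets it to 1;
- if $j>c$, it keeps its bit.

Together the checkers increment a binary counter, and exactly one letter is allowed for each counter value. So there is a unique solution. In it, the letter $n$ occurs exactly at the depths congruent to $-1$ modulo $2^n$, so it has $2^n$ distinct subtrees.

The automaton $\mathcal Y_D$ has $3n+1$ states and is not guidable by Theorem 3.7(1). By Theorem 3.7(2), a counterexample with $N$ states satisfies $2N\ge2^n$. ∎

### 5.5. The Upper Bounds

We first reduce parity counterexamples to safety ones.

**Lemma 5.7.** Let $\mathcal V$ be a trim parity tree automaton and $\mathcal Y$ an NBTA, with $L(\mathcal V)\subseteq L(\mathcal Y)$ and $\mathcal V\not\preceq\mathcal Y$. Then some safety automaton is a counterexample for $\mathcal Y$.

*Proof.* The game $G(\mathcal V,\mathcal Y)$ is a parity game. Give $(p,y)$ a top even priority if $y$ is accepting, and otherwise the priority of $p$ plus one. Fix a positional winning strategy for Odd, with initial choice $p^0$. Fix also a positional choice of transitions of $\mathcal V$ that yields an accepting run from every state.

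Define a safety automaton $\mathcal X$ whose states are the pairs $(p,R)$ such that Odd wins from $(p,y)$ for every $y\in R$. Its initial state is $(p^0,I_{\mathcal Y})$.

For each $y\in R$, the state $(p,R)$ has a transition that copies Odd's transition $(\sigma,p_0,\dots,p_{k-1})$ at $(p,y)$. Its $d$-th successor is $(p_d,R_d)$. Here $R_d$ collects the $d$-th successors of those $\sigma$-transitions of $y$ to which Odd replies with direction $d$. A state $(p,\emptyset)$ follows the fixed choice of transitions, keeping the second component empty. Every state has a transition, so $\mathcal X$ is trim.

Consider an infinite branch of a run of $\mathcal X$. Either its second component becomes empty, or the states $y$ used along it form a play consistent with Odd's strategy. In both cases its projection to $\mathcal V$ is accepting. Thus $L(\mathcal X)\subseteq L(\mathcal V)$.

In $G(\mathcal X,\mathcal Y)$, Odd keeps Even's state in $R$ by using the transition made for that state and replying as before. So he wins. ∎

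**Proposition 5.8** (after [CL08]). Given an NBTA $\mathcal Y$ and a parity automaton $\mathcal Z$ for its complement, guidability of $\mathcal Y$ is decidable in exponential time.

*Proof.* A *choice function* $g$ assigns a direction to each transition of $\mathcal Z$ of positive arity. Consider a sequence of triples $(\sigma_k,g_k,d_k)$. A *thread* along it is a sequence $z_0,z_1,\dots$, with $z_0$ initial, in which $z_{k+1}$ is the $d_k$-th successor in a $\sigma_k$-transition $\tau$ of $z_k$ with $g_k(\tau)=d_k$.

Let $\mathcal D$ be a deterministic parity word automaton accepting the sequences that have no accepting thread. Let its states also record the current endpoints of all threads. It has exponential size and polynomially many priorities.

Define a parity tree automaton $\mathcal U$ with the states, initial state and priorities of $\mathcal D$. For each $\sigma$ of positive arity and each $g$, a state $p$ has the $\sigma$-transition whose $d$-th successor is the $(\sigma,g,d)$-successor of $p$ in $\mathcal D$. For nullary $\sigma$, the state $p$ has the transition $(\sigma)$ iff no endpoint recorded in $p$ has it.

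*We have $L(\mathcal U)\subseteq L(\mathcal Y)$.* Suppose that $\mathcal U$ and $\mathcal Z$ both have accepting runs on one tree. Follow the directions that the choice functions of the first run assign to the transitions of the second. This gives either an accepting thread along an accepting branch of $\mathcal U$, or a thread that matches a leaf accepted by $\mathcal U$. Both are impossible.

*If $\mathcal X$ is an NBTA with $L(\mathcal X)\subseteq L(\mathcal Y)$, then $\mathcal X\preceq\mathcal U$.* Consider the emptiness game for $\mathcal X\times\mathcal Z$. One player picks pairs $(\xi,\tau)$ of transitions with the same letter, and the other picks directions. The second player wins from all initial pairs, because the two languages are disjoint. His objective is a Rabin condition, so he has a positional winning strategy $\pi(\xi,\tau)$.

In $G(\mathcal X,\mathcal U)$, Even answers $\xi$ with the choice function $\pi(\xi,-)$, extended arbitrarily. Every thread, paired with the $\mathcal X$-branch, is a play consistent with $\pi$. Hence no recorded endpoint matches a nullary $\xi$, and no thread is accepting if the $\mathcal X$-branch is. So Even wins.

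Let $\mathcal V$ be obtained from $\mathcal U$ by deleting the states with empty language. If $\mathcal X$ is trim, Even's strategy uses only states of $\mathcal V$, since each reachable position $(x,p)$ satisfies $L(x)\subseteq L(p)$. By transitivity, $\mathcal V\preceq\mathcal Y$ implies that $\mathcal Y$ is guidable. The converse is Lemma 5.7.

Computing $\mathcal V$ and deciding $\mathcal V\preceq\mathcal Y$ amount to solving parity games of exponential size with polynomially many priorities. ∎

This gives the upper bound in Theorem 3.2(2). Complementing $\mathcal Y$ first gives the upper bound in Theorem 3.2(1), and completes the proof of that theorem.

## 6. Proofs for Probabilistic Automata

### 6.1. Eliminating Approximation Sequences

The conditions defining a chain are homogeneous and linear. Hence chains are closed under sums and nonnegative multiples. They are also closed under *delay*, that is, under prefixing a zero matrix.

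For $P\subseteq Y\times X$ and $R\subseteq Y_1\times X_2$, consider the pairs $(B,V)$ of nonnegative matrices, both supported in $P$, such that
$$\operatorname{supp}B_{12}\subseteq R,\qquad B\text{ is invariant},\qquad B\rhd V.$$
Let $\Phi_P(R)$ be the union of the supports of these $V$. The pairs form a polyhedral cone. So $\Phi_P(R)$ is computable by one linear program per entry, and it is the support of a single such $V$.

The operator $\Phi$ is monotone in $P$ and in $R$. Put $R_0=\emptyset$ and $R_{k+1}=\Phi_P(R_k)$. This sequence reaches the least fixed point $R(P)$ within $|X||Y|$ steps.

**Lemma 6.1.** A forward simulation $A$ is fair if and only if $\operatorname{supp}A_{12}\subseteq R(\operatorname{supp}A)$.

*Proof.* Put $P=\operatorname{supp}A$. If a chain $(B^k)$ witnesses fairness, then $\operatorname{supp}B^k_{12}\subseteq R_k$ by induction. This gives one direction. For the other we construct a witnessing chain in three steps.

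**Step 1: reaching the support.** For each $k$ there is a chain $B^0,\dots,B^k$ supported in $P$ with $\operatorname{supp}B^k_{12}=R_k$. For $k=0$ take the zero matrix. For the induction step, take a pair $(B,V)$ with $\operatorname{supp}V=\Phi_P(R_k)$, and scale it so that $B_{12}\le B^k_{12}$. Replace $B^k$ by $B$, and append the matrix with $12$-block $V$ and zeros elsewhere.

Now fix $k\ge1$ with $R_k=R(P)$. The partial sums $S^i=B^0+\dots+B^i$ form an increasing chain, being a sum of delayed copies of $(B^i)$. After scaling we have $S^k\le A$. By the hypothesis, there is $\varepsilon\in(0,1)$ with $\varepsilon A_{12}\le S^k_{12}$. Also $S^k\rhd S^k_{12}$, because $S^{k-1}\le S^k$.

**Step 2: converging to $A$.** Put $\theta_m=(1-\varepsilon)^m$ and define the $m$-th *round* by
$$T^{m(k+1)+i}=(1-\theta_m)A+\theta_mS^i\qquad(0\le i\le k).$$
We have $T^0_{12}=0$. Since $A$ is invariant and $A\rhd A_{12}$, the chain conditions hold within each round by convexity.

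The last term $T$ of round $m$ satisfies $T\rhd T_{12}$. The next term has the $12$-block
$$(1-\theta_{m+1})A_{12}=(1-\theta_m)A_{12}+\theta_m\varepsilon A_{12}\le T_{12}.$$
So $(T^l)$ is a chain. It is bounded by $A$ and converges to $A$, but it need not be increasing.

**Step 3: making the chain increasing.** Choose $\lambda\in(0,1)$ with $\lambda^{2(k+1)}\ge1-\varepsilon$, and put
$$U^l=(1-\lambda)\sum_{d=0}^{l}\lambda^dT^{l-d}.$$
This is a nonnegative combination of delayed copies of $(T^l)$, hence a chain. It converges to $A$, and $U^l\le(1-\lambda^{l+1})A$. Since $U^{l+1}=\lambda U^l+(1-\lambda)T^{l+1}$, it is increasing provided that $T^{l+1}\ge U^l$ for all $l$.

If $l+1$ lies in round 0, this holds because $(S^i)$ is increasing. If $l+1$ lies in round $m\ge1$, then $l+1\le2m(k+1)$, so $\lambda^{l+1}\ge\theta_m$. Hence
$$T^{l+1}\ge(1-\theta_m)A\ge(1-\lambda^{l+1})A\ge U^l.$$

Finally, replace the $Y_2$-rows of each $U^l$ by those of $A$. This only increases the right-hand sides of the chain conditions. The resulting chain witnesses that $A$ is fair. ∎

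*Proof (Theorem 4.2).* Start with $P=Y\times X$ and repeat the following.

1. If no forward simulation is supported in $P$, reject.
2. Otherwise compute a forward simulation $A$ with the largest possible support inside $P$. To do so, maximize each entry by linear programming and average the optimizers.
3. Let $E=\operatorname{supp}A_{12}\setminus R(\operatorname{supp}A)$. If $E=\emptyset$, return $A$. Otherwise set $P:=\operatorname{supp}A\setminus E$.

A returned matrix is fair by Lemma 6.1. Every fair simulation $A'$ remains supported in $P$ throughout. Indeed, $\operatorname{supp}A'\subseteq\operatorname{supp}A$ by maximality, and
$$\operatorname{supp}A'_{12}\subseteq R(\operatorname{supp}A')\subseteq R(\operatorname{supp}A).$$
So rejection is correct too.

The set $P$ shrinks in every iteration that does not halt. Each iteration solves polynomially many linear programs, whose coefficients come directly from the input. ∎

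### 6.2. Incompleteness

*Proof (Proposition 4.3).* Let $m>0$ be the total mass of $L(\mathcal Y)$. Obtain $\mathcal X$ from $\mathcal Y$ by deleting the states with acceptance probability 0 and adding a step counter that stops at $N$. This preserves the language.

Suppose that $A$ is a forward simulation, and write $M=\sum_aM(a)$ for each automaton. Iterating (4.1) gives $\iota_{\mathcal X}M_{\mathcal X}^k\le\iota_{\mathcal Y}M_{\mathcal Y}^kA$. For $k\le N$, the left-hand side has mass at least $m$, concentrated on the states with counter value $k$. The entries of $\iota_{\mathcal Y}M_{\mathcal Y}^k$ are at most 1. So the entries of $A$ in the columns with counter value $k$ sum to at least $m$.

All entries of $A$ sum to at most $|Y|$. Hence $(N+1)m\le|Y|$, which fails for large $N$. ∎

## 7. Conclusions and Future Work

For Büchi tree automata, fair simulations are easy to find, but it is EXPTIME-hard to tell whether they suffice. The efficient recognition of guidable word automata thus has no counterpart on trees, even when the complement language is given by a small Büchi automaton. For probabilistic Büchi word automata, the approximation sequences in the definition of fair simulation reduce to a fixed-point condition on supports, which linear programming can decide.

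### 7.1. Future Work

The gap between EXPTIME and 2EXPTIME in Theorem 3.2(1) remains open. To reach the lower bound one would have to avoid building the complement automaton.

Our reduction relies on trees with uncountably many branches. It says nothing about Büchi specifications restricted to trees with few infinite branches, for which an efficient test may still exist.
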